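\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[super]{cite}

\newcommand{\BR}{{\rm BR}}
\newcommand{\GeV}{\,{\rm GeV}}
\newcommand{\ips}{\,{\rm ps}^{-1}}
\newcommand{\GNP}{(\Gamma_{12}^s)_{\rm NP}}
\newcommand{\GSM}{(\Gamma_{12}^s)_{\rm SM}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}

\title{\boldmath NEW PHYSICS IN $\Gamma_{12}^s$: \\
ALL TEN $(\bar s b)(\bar\tau\tau)$ OPERATORS AT ONCE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The tau-pair contribution to $\Gamma_{12}^s$ is bounded for arbitrary complex
values of all ten $(\bar sb)(\bar\tau\tau)$ Wilson coefficients. Its dominant
part is obtained exactly in QCD, and the rest is tied to
$B\to K^{(\ast)}\tau^+\tau^-$ by a rate inequality. With a stated allowance for
violations of quark-hadron duality, the effect is below 13\% of the standard
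model value, while 9\% can be reached.
\end{abstract}

\section{Introduction}

Searches for $b\to s\tau^+\tau^-$ transitions have recently gained up to an
order of magnitude in sensitivity. At 90\% confidence level (CL), LHCb, Belle,
and Belle~II now find\cite{LHCbBs,BelleK,LHCbKst}
\begin{equation}\label{eq:limits}
\begin{split}
\BR(B_s\to\tau^+\tau^-)&<5.2\cdot10^{-3}\,,\\
\BR(B^+\to K^+\tau^+\tau^-)&<5.6\cdot10^{-4}\,,\\
\BR(B^0\to K^{\ast0}\tau^+\tau^-)&<2.5\cdot10^{-4}\,.
\end{split}
\end{equation}
These limits matter for $B_s$--$\bar B_s$ mixing, because tau pairs are one of
the few final states through which new physics (NP) can change the
off-diagonal width\cite{Dighe,Bauer}
\begin{equation}
\Gamma_{12}^s=\GSM+\GNP=\GSM\,R_\Gamma\,e^{i\phi_\Gamma}
\end{equation}
from its standard model (SM) value. Bobeth and Haisch\cite{BH,Haisch} obtained
$R_\Gamma<1.15$, $1.35$, and $1.02$--$1.04$ for a single scalar, vector, and
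tensor operator. Bordone and Fern\'andez Navarro\cite{BFN} considered pairs of
operators. They found directions in which the direct limits then available were
weaker than the limit $\GNP<0.022\ips$ (95\% CL) set by the measured width
difference itself. The recent study of the decay rates by Balt\`a
{\it et al.}\cite{Balta} is restricted to four real vector coefficients. We
know of no bound on $\Gamma_{12}^s$ from rare decays that covers the full
operator space.

Such a bound is derived below. It cannot be had by rescaling the earlier
numbers, since different operators interfere, both in the decay rates and in
$\Gamma_{12}^s$. Section~2 contains the statements that are exact in QCD,
Section~3 the hadronic input, and Section~4 the resulting limits.

\section{\boldmath Tau pairs in $B_s$--$\bar B_s$ mixing}

We trade the usual chiral operators\cite{BH} $Q_{S,AB}$, $Q_{V,AB}$, and
$Q_{T,A}$ for ten combinations of definite parity. With $\bar s_+=\bar s$,
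$\bar s_-=\bar s\gamma_5$, and the running masses
$m_\pm=\overline m_b\mp\overline m_s$, they read
\begin{equation}\label{eq:ops}
\begin{gathered}
O_S^\pm=\frac{m_\pm}{2m_\tau}(\bar s_\pm b)(\bar\tau\tau)\,,\qquad
O_P^\pm=\frac{m_\pm}{2m_\tau}(\bar s_\pm b)(\bar\tau\gamma_5\tau)\,,\qquad
O_A^\pm=(\bar s_\pm\gamma^\mu b)(\bar\tau\gamma_\mu\gamma_5\tau)\,,\\
O_V^\pm=(\bar s_\pm\gamma^\mu b)(\bar\tau\gamma_\mu\tau)\,,\qquad
O_T^\pm=\tfrac12(\bar s_\pm\sigma^{\mu\nu}b)(\bar\tau\sigma_{\mu\nu}\tau)\,.
\end{gathered}
\end{equation}
The Lagrangian is ${\cal L}=g\sum c_i^\pm O_i^\pm+{\rm h.c.}$, where
$g=G_F|V_{ts}V_{tb}|/\sqrt2$ and the $c_i^\pm$ are arbitrary complex numbers
defined at the bottom-quark scale. We work to zeroth order in QED. This drops
the SM $b\to s\tau^+\tau^-$ amplitudes, which change rates of the size
(\ref{eq:limits}) by a few percent.\cite{Balta}

Consider $\bar B\to X\tau^+\tau^-$ for any hadronic state $X$, including the
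vacuum. We use the rest frame of the tau pair, whose squared mass is $q^2$, and
define
\begin{equation}
\rho=\frac{2m_\tau}{\sqrt{q^2}}\,,\quad \beta=\sqrt{1-\rho^2}\,,\qquad
t_\pm=\bar s_\pm\gamma^0b\,,\quad v^k_\pm=\bar s_\pm\gamma^kb\,,\quad
e^k_\pm=\bar s_\pm\gamma^k\gamma^0b\,.
\end{equation}
The equations of motion give
$m_\pm\langle\bar s_\pm b\rangle=\sqrt{q^2}\,\langle t_\pm\rangle$ for the
quarks, and $\bar u\gamma^0v=0$ and
$\bar u\gamma^0\gamma_5v=\rho\,\bar u\gamma_5v$ for the tau spinors. The tensor
operators decompose as
$O_T^\pm=-e_\pm^k\,\bar\tau\gamma^0\gamma^k\tau
-e_\mp^k\,\bar\tau\gamma_5\gamma^0\gamma^k\tau$.
Six lepton bilinears $\bar u\Gamma v$ remain. Their squares, summed over spins,
averaged over angles, and divided by $2q^2$, are
\begin{equation}\label{eq:lep}
\begin{array}{c|cccccc}
\Gamma&1&\gamma_5&\gamma^k\gamma_5&\gamma^k&\gamma^0\gamma^k&
\gamma_5\gamma^0\gamma^k\\ \hline
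J^{PC}&0^{++}&0^{-+}&1^{++}&1^{--}&1^{--}&1^{+-}\\
\text{square}&\beta^2&1&\frac23\beta^2&\frac13(2+\rho^2)&\frac13(1+2\rho^2)&
\frac13\beta^2
\end{array}
\end{equation}
for each $k$. Only the two $1^{--}$ currents interfere, and the corresponding
entry is $\rho$.

On the hadronic side we sum over all states $X$ of a given mass and, in the
case of the $B_s$, of a given charge-conjugation parity $C_X$. The product of a
``$+$'' and a ``$-$'' current, contracted over $k$, is then a pseudoscalar
function of the single vector $\vec p_B$, and so it vanishes. The surviving
products are
$H_{ab}^\pm=q^2\sum\re\langle a_\pm\rangle^\ast\langle b_\pm\rangle$ with
$a,b=t,v,e$. Their imaginary parts cancel in the CP average. The CP-averaged
squared amplitude is therefore $2g^2F$, with
\begin{equation}\label{eq:F}
\begin{split}
F=\sum_\pm\bigg\{&\frac{H_{tt}^\pm}{\rho^2}
\Big(\beta^2|c_S^\pm|^2+|c_P^\pm+\rho^2c_A^\pm|^2\Big)
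+H_{vv}^\pm\Big(\frac{2\beta^2}{3}|c_A^\pm|^2+\frac{2+\rho^2}{3}|c_V^\pm|^2\Big)\\
&+2\rho\,H_{ve}^\pm\,\re(c_V^\pm c_T^{\pm\ast})
+\Big(\frac{1+2\rho^2}{3}H_{ee}^\pm+\frac{\beta^2}{3}H_{ee}^\mp\Big)|c_T^\pm|^2
\bigg\}\,.
\end{split}
\end{equation}
General helicity decompositions of this kind are known.\cite{GHZ} The feature
we need is that every rate splits into six blocks, $S^\pm$, $(P,A)^\pm$, and
$(V,T)^\pm$, none of which is larger than $2\times2$.

The same is true of $\Gamma_{12}^s$. To see this we write it, as is customary
in the SM,\cite{Aleksan,DFN} as a sum over CP eigenstates $f$ with eigenvalues
$\eta_f$. CP maps each operator in (\ref{eq:ops}) to its hermitian conjugate.
Choosing $|B_s\rangle=CP|\bar B_s\rangle$ and setting
$a_i=g\langle f|O_i|\bar B_s\rangle$, one has $\bar A_f=\sum_ic_ia_i$ and
$A_f=\eta_f\sum_ic_i^\ast a_i$. With phase-space integrals understood,
\begin{equation}\label{eq:sumf}
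\GNP=\sum_fA_f^\ast\bar A_f=\sum_{i,j}c_ic_j\sum_f\eta_f\,\re(a_i^\ast a_j)\,.
\end{equation}
The final state produced by $O_i$ has $\eta_f=-P_i\,C_{\tau\tau}\,C_X$, where
$P_i$ is the parity of the operator. One has $P_i=\pm1$ for $O_{S,V,T}^\pm$ and
$P_i=\mp1$ for $O_{P,A}^\pm$, while $C_{\tau\tau}$ is listed in (\ref{eq:lep}).
Hence $\eta_f=\mp C_X$ for $O_S^\pm$ and $\eta_f=\pm C_X$ for all other
$O_i^\pm$. The contribution of the states $X$ to $\Gamma_{12}^s$ thus follows
from their contribution to the rate by substituting in (\ref{eq:F})
\begin{equation}\label{eq:rule}
c_S^{\pm\ast}\to\mp C_X\,c_S^\pm\,,\qquad
c_i^{\pm\ast}\to\pm C_X\,c_i^\pm\quad(i=P,A,V,T)\,.
\end{equation}

We now split $\GNP=\gamma_0+\gamma_X$ into the contributions without and with
hadrons, and call the corresponding CP-averaged $B_s$ widths $\Gamma_0$ and
$\Gamma_X$. For the vacuum only $H_{tt}^-=f_{B_s}^2M_{B_s}^4$ is non-zero, so
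that
\begin{equation}\label{eq:g0}
\begin{split}
\Gamma_0&=N\Big[\beta^2|c_S^-|^2+|c_P^-+\rho^2c_A^-|^2\Big]\,,\\
\gamma_0&=N\Big[\beta^2(c_S^-)^2-(c_P^-+\rho^2c_A^-)^2\Big]\,,
\end{split}
\end{equation}
where $N=g^2f_{B_s}^2M_{B_s}^3\beta/(8\pi\rho^2)$ and $q^2=M_{B_s}^2$.

Notice that different chiral operators interfere, contrary to what has been
stated.\cite{BFN} For ${\cal L}=4g\,(C_VQ_{V,LL}+C_SQ_{S,RL})$, a combination
typical of vector leptoquarks, one has $c_A^-=-C_V$ and
$c_S^-=-c_P^-=\hat C_S$ with $\hat C_S=2m_\tau C_S/m_-$. Then
$\gamma_0=-N\rho^2(\hat C_S^2+2\hat C_SC_V+\rho^2C_V^2)$. At
$\hat C_S=\rho\,C_V$ the cross term is $1.5$ times the sum of the other two.

Let us rephase the $b$ quark so that the full $M_{12}^s$, including any NP, is
real and negative. To leading power in $\Gamma_{12}^s/M_{12}^s$, the width
difference and the flavor-specific CP asymmetry are then
\begin{equation}\label{eq:obs}
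\Delta\Gamma_s=2\,\re\Gamma_{12}^s\,,\qquad
a_{fs}^s=-2\,\im\Gamma_{12}^s/\Delta M_s\,.
\end{equation}
The mass eigenstates have total widths $\Gamma_s(1\pm y)$ with
$y=\Delta\Gamma_s/(2\Gamma_s)$, and $\tau^+\tau^-$ widths
$\Gamma_0\pm\re\gamma_0$. Experiment limits the average of their branching
ratios,\cite{DeBruyn} which is $(\Gamma_0-y\,\re\gamma_0)/[\Gamma_s(1-y^2)]$.
The Bell-Steinberger argument,\cite{BS}
$2|A_f^\ast\bar A_f|\le|A_f|^2+|\bar A_f|^2$, now gives
\begin{equation}\label{eq:exact}
|\gamma_0|-y\,\re\gamma_0\le(1-y^2)\,\Gamma_s\,\BR(B_s\to\tau^+\tau^-)\,,\qquad
|\gamma_X|\le\Gamma_X\,,
\end{equation}
as well as $|\gamma_0|\le\Gamma_0\le(1+y)\,\Gamma_s\,\BR(B_s\to\tau^+\tau^-)$.
The first relation in (\ref{eq:exact}) confines $\gamma_0$ to an ellipse. By
(\ref{eq:g0}), every point of this ellipse is reached with $c_S^-$ alone.

\section{Interplay between inclusive and exclusive decays}

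The width $\Gamma_X$ has not been measured. Can it be large while cancellations
among the ten coefficients keep both $B\to K\tau^+\tau^-$ and
$B\to K^\ast\tau^+\tau^-$ small? To answer this, we compare the widths
$\Gamma_K$ and $\Gamma_{K^\ast}$ of these two modes with the width $\Gamma_b$
of the free-quark decay $b\to s\tau^+\tau^-$. For a parent of mass $M$ and a
daughter of mass $m$, each is a quadratic form with a real symmetric matrix
$W_h$,
\begin{equation}\label{eq:W}
\Gamma_h=\frac{g^2}{128\pi^3}\,c^\dagger W_hc\,,\qquad
c^\dagger W_hc=\frac1{M^3}\int_{4m_\tau^2}^{(M-m)^2}dq^2\,\sqrt\lambda\,\beta\,F\,,
\end{equation}
where $\lambda=[(M+m)^2-q^2][(M-m)^2-q^2]$. The first equation also defines
$W_0$ from (\ref{eq:g0}).

For the mesons $H_{ab}^\pm=\hat a_\pm\cdot\hat b_\pm$. In terms of the standard
form factors,\cite{HPQCD,BSZ} the non-zero amplitudes for the $K$ are
\begin{equation}
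\hat t_+=(M^2-m^2)f_0\,,\qquad \hat v_+=\sqrt\lambda\,f_+\,,\qquad
\hat e_+=\frac{\sqrt{\lambda q^2}}{M+m}\,f_T\,,
\end{equation}
and those for the $K^\ast$ are
\begin{equation}
\begin{gathered}
\hat t_-=\sqrt\lambda\,A_0\,,\qquad
\hat v_+=\frac{\sqrt{2\lambda q^2}}{M+m}\,V\,,\qquad
\hat e_+=\sqrt{2\lambda}\,T_1\,,\\
\hat v_-=\Big(\sqrt{2q^2}\,(M+m)A_1,\;8MmA_{12}\Big)\,,\qquad
\hat e_-=\Big(\sqrt2\,(M^2-m^2)T_2,\;\frac{4Mm\sqrt{q^2}}{M+m}\,T_{23}\Big)\,.
\end{gathered}
\end{equation}
We take $M=5.28\GeV$, $m=0.494\GeV$ or $0.896\GeV$, and $m_\tau=1.777\GeV$.

The integrands in (\ref{eq:W}) are smooth apart from square roots at both ends.
We therefore use the three-point Gauss-Chebyshev rule, which has the merit that
every number can be checked by hand. If the interval has center $\bar q^2$ and
half-width $d$, the rule replaces the integral by $\sum_jw_jF(q_j^2)$, with
$q_j^2=\bar q^2-d\cos(j\pi/4)$ and
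$w_j=(\pi d/4)\sin(j\pi/4)\sqrt\lambda\,\beta$. The input is collected in
Table~\ref{tab:ff}. For instance, the $VV$ entry of $W_K$ is
$(12.08\cdot135.8+19.41\cdot137.5+7.74\cdot83.1)/5.28^3=30.9$ in units of
GeV$^5$. The two-point rule already agrees with this number to $0.5\%$.

\begin{table}[t]
\centering\small
\begin{tabular}{cc|ccc}
$q_j^2$&$w_j$&$f_0$&$f_+$&$f_T$\\ \hline
14.136&12.08&0.518&0.898&0.884\\
17.768&19.41&0.613&1.311&1.286\\
21.401&7.74&0.761&2.151&2.104
\end{tabular}

\vspace{3mm}
\begin{tabular}{cc|ccccccc}
$q_j^2$&$w_j$&$A_0$&$A_1$&$A_{12}$&$V$&$T_1$&$T_2$&$T_{23}$\\ \hline
13.596&5.73&0.989&0.453&0.363&1.003&0.820&0.458&0.952\\
15.925&10.07&1.247&0.506&0.390&1.273&1.037&0.512&1.057\\
18.254&4.45&1.628&0.579&0.425&1.679&1.363&0.586&1.202
\end{tabular}
\caption{Nodes in GeV$^2$, weights in GeV$^4$, and form factors. The latter are
based on the rounded central parameters of the HPQCD fit\protect\cite{HPQCD}
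for $B\to K$ (top) and of the combined sum-rule and lattice
fit\protect\cite{BSZ} for $B\to K^\ast$ (bottom).}
\label{tab:ff}
\end{table}

For the free quark we set $m_s=0$, $m_b=4.8\GeV$, and $x=q^2/m_b^2$. The
spin-averaged traces give, for both parities,
\begin{equation}
(H_{tt},\,H_{vv},\,H_{ve},\,H_{ee})=m_b^4\,(1-x)\,\big(1,\;1+2x,\;3\sqrt x,\;2+x\big)\,.
\end{equation}
All entries of $W_b$ then reduce to the elementary integrals
$\int dx\,\beta\,(1-x)^2x^n$, which equal $0.01667$, $0.01137$, and $0.00788$
for $n=-1,0,1$.

\begin{table}[t]
\centering\small
\begin{tabular}{cl|r|rrr|rrr}
&&$SS$&$PP$&$PA$&$AA$&$VV$&$VT$&$TT$\\ \hline
$\pm$&$W_b$&7.7&36.6&29.0&32.7&64.4&64.3&72.8\\ \hline
$+$&$W_K$&33.5&111.4&77.9&61.1&30.9&20.3&13.7\\
&$W_{K^\ast}$&0&0&0&1.4&11.5&14.2&23.2\\
&$W_{\rm loc}$&95.6&211.6&116.0&63.6&0&0&52.4\\
&$D$&25.8&74.8&48.9&32.6&1.0&$-1.4$&10.5\\
&$D'$&4.9&122.6&117.7&135.1&219.2&217.1&243.9\\ \hline
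$-$&$W_0$&1242&2213&970&425&0&0&0\\
&$W_K$&0&0&0&0&0&0&1.4\\
&$W_{K^\ast}$&3.1&17.7&14.6&22.3&68.6&66.4&67.4\\
&$W_{\rm loc}$&0&0&0&104.8&295.6&257.7&243.2\\
&$D$&1.6&16.5&14.8&34.2&141.4&134.9&130.8\\
&$D'$&34.1&194.7&160.6&140.5&459.0&472.7&502.4
\end{tabular}
\caption{Matrix entries in GeV$^5$ in the two parity sectors, for
$M_{B_s}=5.367\GeV$ and $f_{B_s}=0.2303\GeV$.\protect\cite{inputs} Here
$D=W_K+3W_{K^\ast}-W_b$ and $D'=3W_K+11W_{K^\ast}-W_{\rm loc}$.}
\label{tab:W}
\end{table}

The resulting matrices are shown in Table~\ref{tab:W}, and they pass two
checks. First, for single chiral operators $W_b$ reproduces the known
ratio\cite{BH} $1:4:48$ of the scalar, vector, and tensor rates. Second, for
$\alpha=1/133$ and $|V_{ts}V_{tb}|=0.0412$, the coefficients of
$(C_9^2,C_{10}^2)$ in $10^8\,\BR$ are $(0.32,0.63)$ for the $K$ and
$(0.77,0.23)$ for the $K^\ast$. Balt\`a {\it et al.}\cite{Balta} find
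$(0.31,0.62)$ and $(0.63,0.20)$, and quote an uncertainty of 30\% or more on
the non-resonant $K^\ast$ rate.

Now consider $D=W_K+3W_{K^\ast}-W_b$. All its diagonal entries are positive.
The determinants of the blocks $(P,A)^+$, $(V,T)^+$, $(P,A)^-$, and $(V,T)^-$
are $47$, $8.5$, $345$, and $297$. Hence $D$ is positive definite, and
\begin{equation}\label{eq:rate}
\Gamma_b\le\Gamma_K+3\,\Gamma_{K^\ast}\qquad\text{for all }c\in\mathbb C^{10}\,.
\end{equation}
No cancellation can therefore hide a large quark-level rate from both searches.
The operator $O_V^+$ saturates (\ref{eq:rate}) to within 2\%. A relation
between inclusive and exclusive rates of similar spirit is known for the two
vector operators of $b\to s\nu\bar\nu$.\cite{ABSW}

Inequality (\ref{eq:rate}) refers to central input, but it does not rest on a
delicate choice of it. If $W_{K^\ast}$ is lowered by 20\%, or if all tensor
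form factors are rescaled by $\pm10\%$, the same test succeeds with 3 replaced
by 4. Raising $m_b$ by $0.1\GeV$ increases $W_b$ by about 30\%.

At leading order in $\alpha_s$ and $\Lambda_{\rm QCD}/m_b$ one has
$\Gamma_X=\Gamma_b$, so that (\ref{eq:exact}) and (\ref{eq:rate}) close the
problem. The energy release is small, however, and Table~\ref{tab:W} shows that
this approximation can be poor: for $O_S^+$ the kaon alone exceeds the
free-quark rate by a factor of four. We therefore adopt the weaker condition
\begin{equation}\label{eq:hyp}
\Gamma_X\le\kappa\,(\Gamma_K+\Gamma_{K^\ast}+\Gamma_b)\,,
\end{equation}
with $\kappa=1$ as the default. By nonet symmetry the first two terms stand for
the $\eta,\eta'$ and for the $\phi$. This leaves the entire free-quark rate for
all remaining states, including those produced by non-factorizable
annihilation. Beyond leading order (\ref{eq:hyp}) is an assumption, which is
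why we keep $\kappa$ explicit. Together with (\ref{eq:exact}) and
(\ref{eq:rate}) it implies
\begin{equation}\label{eq:gX}
|\gamma_X|\le\Gamma_X\le\kappa\,(2\,\Gamma_K+4\,\Gamma_{K^\ast})\,.
\end{equation}

One can avoid (\ref{eq:hyp}) altogether by computing $\gamma_X$ from the local
operator expansion used in earlier work.\cite{BH,BFN} We do so in the static
limit and in vacuum saturation. With $\Pi=(1+\gamma^0)/2$, the $\Delta B=2$
matrix element of two currents $\bar s\Gamma_1b$ and $\bar s\Gamma_2b$ is
proportional to
\begin{equation}
{\rm tr}[\Gamma_1\gamma_5\Pi]\;{\rm tr}[\Gamma_2\Pi\gamma_5]
-\tfrac13\,{\rm tr}[\Gamma_1\gamma_5\Pi\,\Gamma_2\Pi\gamma_5]\,.
\end{equation}
The first term is the static limit of $\gamma_0$. The second is $\gamma_X$, and
it requires $\Pi\Gamma_2\Pi\ne0$. This selects the current $t_+$, which leaves
behind an $s\bar s$ spin singlet with $C_X=+1$, and the currents $v_-$ and
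$e_-$, which leave a triplet with $C_X=-1$. The traces give
\begin{equation}\label{eq:loc}
H_{tt}^-=H\,,\qquad H_{tt}^+=\frac H6\,,\qquad
H_{vv}^-=H_{ve}^-=H_{ee}^-=\frac H2\,,\qquad H=m_b^2f_{B_s}^2M_{B_s}^2\,.
\end{equation}
The local result for $\GNP$, including all interference terms, is
$g^2\beta F/(8\pi M_{B_s})$ at $q^2=m_b^2$, with (\ref{eq:rule}) and
(\ref{eq:loc}) inserted. For ${\cal L}=4g\,Q$ with a single chiral scalar,
vector, or tensor operator $Q$, one finds $F/H=-5\rho^2/6$, $2/3-\rho^2$, and
$8\rho^2$. Up to the overall phase convention, all three agree with the
published expressions\cite{BH,BFN} in the same limit.

Let $W_{\rm loc}$ be the matrix of $16\pi^2\beta F/M_{B_s}$ built from
(\ref{eq:loc}) without $H_{tt}^-$. This $F$ is a sum of terms $|z|^2$, with $z$
a real linear combination of the $c_i$ in one block, and (\ref{eq:rule}) turns
each of them into $\pm z^2$. Thus
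$|\gamma_X|\le g^2\,c^\dagger W_{\rm loc}c/(128\pi^3)$. The matrix $D'$ of
Table~\ref{tab:W} has a positive diagonal and block determinants $2710$,
$6330$, $1563$, and $7156$. In the local approximation, therefore,
\begin{equation}\label{eq:gXloc}
|\gamma_X|\le3\,\Gamma_K+11\,\Gamma_{K^\ast}\,.
\end{equation}
We regard this as the pessimistic estimate. For $O_V^-$ the local result is
$4.6\,\Gamma_b$, so the leading-order values of $\gamma_X$ and $\Gamma_X$ are
in conflict with unitarity. The $K^\ast$ entry is close to the free-quark one,
which points to $\gamma_X$ as the culprit. Indeed, the expansion places the tau
pair at $q^2=23\GeV^2$, whereas a $\phi$ requires $q^2<19\GeV^2$.

\section{\boldmath Limits on NP in $\Gamma_{12}^s$}

Combining (\ref{eq:exact}) and (\ref{eq:gX}) yields our main result. For any
complex values of the ten Wilson coefficients,
\begin{equation}\label{eq:main}
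|\GNP|\le(1+y)\,\Gamma_s\,\BR(B_s\to\tau^+\tau^-)
+\kappa\,(2\,\Gamma_K+4\,\Gamma_{K^\ast})\,.
\end{equation}
We use\cite{inputs} $\Gamma_s=0.660\ips$, $y=0.059$, $\Delta M_s=17.77\ips$,
$\tau_{B^+}=1.638\,{\rm ps}$, and $\tau_{B^0}=1.519\,{\rm ps}$. Every point
that obeys (\ref{eq:limits}) has $\Gamma_K<3.42\cdot10^{-4}\ips$ and
$\Gamma_{K^\ast}<1.65\cdot10^{-4}\ips$, and hence
\begin{equation}\label{eq:num}
|\GNP|<(3.63+1.34\,\kappa)\cdot10^{-3}\ips\,.
\end{equation}
The three limits are imposed as they stand, without a statistical combination.
The experimental efficiencies depend on the decay distributions, and a weakening
of the two semileptonic limits for this reason acts like an increase of
$\kappa$.

Normalizing to the central value of\cite{NNLO}
$2|\GSM|=(0.077\pm0.016)\ips$, we obtain for $\kappa=1$
\begin{equation}\label{eq:R}
0.87<R_\Gamma<1.13\,,\qquad|\phi_\Gamma|<7.5^\circ\,.
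\end{equation}
Since the exactly known term dominates, the treatment of the hadronic states
matters little. The upper limit becomes $1.12$ if $\Gamma_X=\Gamma_b$, and
$1.17$ if either $\kappa=2$ or (\ref{eq:gXloc}) is used. The former
single-operator value of $1.35$ would require $\kappa>7$.

The shifts of the observables (\ref{eq:obs}) due to $\GNP$ do not involve the
SM prediction. The ellipse in (\ref{eq:exact}) extends from $-3.23$ to $3.63$
along the real axis and to $\pm3.43$ along the imaginary axis, in units of
$10^{-3}\ips$. Adding (\ref{eq:gX}) with $\kappa=1$ gives
\begin{equation}\label{eq:shifts}
-0.0092\ips<\delta\Delta\Gamma_s<0.0100\ips\,,\qquad
|\delta a_{fs}^s|<5.4\cdot10^{-4}\,.
\end{equation}
So far, only the mixing data restricted these shifts for general operator
combinations. With present input,\cite{inputs,NNLO} including
$a_{fs}^s=(-0.6\pm2.8)\cdot10^{-3}$, they allow about $0.027\ips$ and
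$5\cdot10^{-3}$ at 90\% CL. The bounds (\ref{eq:shifts}) are stronger by
factors of nearly three and about nine.

Little more can be extracted from (\ref{eq:limits}). Take $c_S^-$ real and all
other coefficients zero, and saturate the $B_s\to\tau^+\tau^-$ limit. Then
$\gamma_0=\Gamma_0=3.63\cdot10^{-3}\ips$. Table~\ref{tab:W} gives $\Gamma_K=0$
and $\Gamma_{K^\ast}=9\cdot10^{-6}\ips$, far below the limits, and
$|\gamma_X|<0.009\,\kappa\,\Gamma_0$. This point has $R_\Gamma=1.09$. Rotating
the phase of $c_S^-$ produces $|\delta a_{fs}^s|=3.8\cdot10^{-4}$, more than
fifteen times the SM asymmetry. Consequently (\ref{eq:num}) with $\kappa=1$ is
optimal to within a factor of $1.4$.

Let us finally return to single chiral operators. A scalar operator has
$|c_S^\pm|=|c_P^\pm|$ with $|c^+_S/c^-_S|^2=1.08$, a vector operator has four
equal $|c_{V,A}^\pm|$, and a tensor operator has $|c_T^+|=|c_T^-|$. By
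(\ref{eq:g0}) and Table~\ref{tab:W}, the sum
$|\gamma_0|+\Gamma_K+\Gamma_{K^\ast}+\Gamma_b$ equals $0.36\,\Gamma_0$,
$7.9\,\Gamma_{K^\ast}$, and $2.8\,\Gamma_{K^\ast}$ in the three cases. For
$\kappa=1$ this means
\begin{equation}
(R_\Gamma)_{S,AB}<1.034\,,\qquad(R_\Gamma)_{V,AB}<1.034\,,\qquad
(R_\Gamma)_{T,A}<1.012\,.
\end{equation}
Here the gain over the earlier numbers\cite{BH,Haisch} is due to the new data,
and the tensor bound no longer needs $B\to X_s\gamma$. The example above shows
that these one-at-a-time limits understate the allowed effect by a factor of
almost three.

\section{Conclusions}

Three searches, $B_s\to\tau^+\tau^-$, $B\to K\tau^+\tau^-$, and
$B\to K^\ast\tau^+\tau^-$, suffice to bound the tau-pair contribution to
$\Gamma_{12}^s$ throughout the space of dimension-six operators. No assumption
on phases, on operator dominance, or on cancellations in loop-induced decays is
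needed. The largest allowed effect lies between 9\% and 13\% of the SM value.
About three quarters of the upper limit follow from $B_s\to\tau^+\tau^-$
without hadronic approximations. The remainder relies on form factors and on
the duality condition (\ref{eq:hyp}), and replacing the latter by the local
expansion gives a total of 17\%. A direct limit on the inclusive
$B_s\to X\tau^+\tau^-$ rate, or a lattice calculation of the functions
$H_{ab}^\pm$, would remove this last assumption.

\end{document}
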